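# A short proof of Zeng's representability and descent theorems for higher groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng constructed Brown categories of fibrant objects for derived smooth, associative and Banach higher groupoids. We give a shorter proof of both of his main theorems, at full strength. One construction, which replaces a Kan fibration by a cartesian map, gives all the required statements about realization. Split-open hyperdescent follows by attaching cells to a labelled simplicial set.

## 1. Previous results and what is new

Theorems A and B below are the two main theorems of Zeng [Z], whose proof is the only complete one I know. Several ingredients are older.

- Pridham [P1, P2] and Nuiten [N] developed higher groupoids of finite degree.
- Realization preserves pullbacks along Kan fibrations of simplicial spaces [MG, BBP]. The version for hypercomplete ∞-topoi belongs to Lurie's theory of simplicial objects [SAG, §A.5]. I claim no priority for it, and I have not compared Lurie's proof with the one below in detail.
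- Localization at a bounded set of split hypercovers is due to Dugger, Hollander and Isaksen [DHI]. Toën and Vezzosi [TV] treated enriched sites.

What is new is the proof of Theorems A and B. It uses no result of [Z] and none of these realization or localization theorems. In particular, Nuiten's realization theorem and Pridham's effectivity theorem are no longer inputs to Theorem A.

| Step | In [Z] | Here |
|---|---|---|
| Realization and pullbacks | Three arguments: Nuiten's theorem; a diagonal lemma; local lifting with enriched $\mathrm{Ex}^\infty$ and a local Whitehead theorem | One construction and descent |
| Associative sections | Pridham's effectivity theorem | The Postnikov tower |
| Banach pullbacks | Local pullbacks, glued by a representability lemma | Ambient limits and a local check |
| Open refinement | Two slice model structures and strictification of lifts | Cell attachment |
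| Localization | Framed hypercovers, boundary lifting and model comparison | Refinement of a constant hypercover |

The use of cartesian maps and descent follows Rezk [R]. The pairing in Lemma 1 is Moss's [Mo]. Lemma 4 adapts Gillam's construction of limits of locally ringed spaces [G]. Section 8 follows the outline of [DHI], and Lemmas 5–7 rework the corresponding steps of [Z].

## 2. The theorems

We use ∞-categories as in [HTT], with the universe conventions of [Z]. A *cover* in an ∞-topos is an effective epimorphism. *CFO* means category of fibrant objects in Brown's sense [Br], so all pullbacks along fibrations must exist. On a site, $a$ denotes hypersheafification, and a *local surjection* is a map of presheaves whose sheafification is a cover.

### Represented groupoids

Let $X$ be a simplicial object in a category or ∞-category with finite limits. For a finite simplicial set $K$, let $X(K)$ be the weighted limit, so that $X(\Delta^n)=X_n$. Put $(X^K)_m=X(K\times\Delta^m)$. For $f:X\to Y$ and an inclusion $j:K\subset K'$ of finite simplicial sets, write
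$$f\langle j\rangle:\ X(K')\to X(K)\times_{Y(K)}Y(K').$$
The *horn maps* of $f$ come from $\lambda^n_i:\Lambda^n_i\subset\Delta^n$, with $n\ge1$. Its *boundary maps* come from $\partial_m:\partial\Delta^m\subset\Delta^m$, with $m\ge0$. The horn maps of $X$ are those of $X\to1$.

Let $\mathcal M$ be a combinatorial simplicial model category. Let $\mathcal D$ be a full subcategory of the ∞-category it presents, closed under finite limits and equivalences. Let $\mathsf P$ be an equivalence-invariant class of maps of $\mathcal D$ that contains the equivalences and is stable under composition and base change.

Let $\mathscr R$ be the ordinary category of Reedy fibrant simplicial objects of $\mathcal M$ with levels in $\mathcal D$ and horn maps in $\mathsf P$. Its *fibrations* are the Reedy fibrations with horn maps in $\mathsf P$. The full subcategory $\mathscr R_n$ consists of the objects whose horn maps are equivalences above degree $n$. Put $\mathscr R_{\rm fin}=\bigcup_n\mathscr R_n$.

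**Theorem A.**

1. Let $\mathrm{Real}$ be a functor from $\mathscr R$ to an ∞-category with finite limits. Suppose it inverts levelwise weak equivalences and the maps $X\to X^{\Delta^1}$, and preserves pullbacks along fibrations. Then $\mathscr R$ is a CFO whose weak equivalences are the maps inverted by $\mathrm{Real}$. The same holds with $\mathscr R_n$ or $\mathscr R_{\rm fin}$ in place of $\mathscr R$.
2. (**PB**) Take the injective model of presheaves on a small Kan-enriched site, or its sheaf or hypersheaf localization. Let $X,Y,Z$ be Reedy fibrant, and let $X\to Y$ be a Reedy fibration whose horn maps are local surjections. Then $a\circ\mathrm{diag}$ preserves the pullback $X\times_YZ$ for every $Z\to Y$.
3. Take Nuiten's derived manifolds, inside sheaves on the affine site, with $\mathsf P$ the smooth surjections. Then $\mathscr R_n$ and $\mathscr R_{\rm fin}$ are CFOs for realization in sheaves. All of $\mathscr R,\mathscr R_n,\mathscr R_{\rm fin}$ are CFOs for hypercompleted realization.
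4. Let $\mathcal D\subset\mathrm{PSh}(\mathcal D)$ be the opposite of connective associative dg algebras over a field of characteristic zero, with $\mathsf P$ Pridham's Artin or Deligne–Mumford class (recalled in §6). Alternatively, take the compact algebras, with $\mathsf P$ the maps of affines having a homotopy section. Then $\mathscr R,\mathscr R_n,\mathscr R_{\rm fin}$ are CFOs for realization in presheaves.

### Banach geometry

Let $T$ be a small category of open subsets of Banach spaces and smooth maps, closed under finite products and open subsets. A *structure* on an ∞-topos $\mathcal X$ is a functor $\mathcal O:T\to\mathcal X$ preserving finite products, pullbacks along open embeddings, and covers. A transformation of structures is *local* if its naturality squares at open embeddings are cartesian.

The pairs $X=(\mathcal X,\mathcal O_X)$ form an ∞-category $\mathrm{Str}$. A map $g:Z\to X$ is a geometric morphism together with a local transformation $g^*\mathcal O_X\to\mathcal O_Z$. Let $\mathrm{Str}^{\rm vh}$ be the full subcategory on which all structure values are hypercomplete. An *open* of $X$ is its restriction to a subterminal object. The opens form a frame $\Omega(X)$.

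For $U\in T$, put $\mathrm{Chart}\,U=(\mathrm{Sh}(U),\mathcal O_U)$, where $\mathcal O_U(V)=C^\infty(-,V)$. Let $e:T\to E$ be Lurie's geometric envelope, and let $E_{\rm cell}$ be the closure of $e(T)$ under finite limits. For $u\in E_{\rm cell}$, let $\mathrm{Aff}\,u$ be $\mathrm{Spec}\,u$ with its structure values hypercompleted. Let $\mathcal G\subset\mathrm{Str}^{\rm vh}$ consist of the objects covered by opens of the form $\mathrm{Aff}\,u$.

**Theorem B.**

1. The category $\mathcal G$ contains the charts fully faithfully and is closed under opens and open gluing. It has finite limits, and these are limits in $\mathrm{Str}^{\rm vh}$. Let $\mathcal C$ be the closure of the charts under finite limits and opens. Then $\mathcal C$ contains every $\mathrm{Aff}\,u$, and $\mathcal G$ consists of the objects covered by opens in $\mathcal C$.
2. Give $\mathcal C$ the open-cover topology. The functor of points $h:\mathcal G\to\mathrm{Sh}(\mathcal C)$ is fully faithful and left exact.
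3. (**SO**) Let an infinite cardinal $\alpha$ bound the objects and mapping-space simplices of a Kan-enriched model of $\mathcal C$.
   - (a) For $X\in\mathcal C$, every hypercover of $h_X$ has a coherent refinement by a strict split hypercover whose components are opens of $X$. The refinement has at most $\alpha$ components and total size at most $\alpha$.
   - (b) After normalizing indices, the augmentations of such hypercovers form a set $\mathscr S$ of at most $2^\alpha$ maps, including $0\to h_\varnothing$. Localizing the injective presheaf model at $\mathscr S$ gives the hypersheaf model. So does localizing at all semi-representable hypercovers.
4. Every $h_Y$, $Y\in\mathcal G$, is a hypersheaf.
5. Let the *smooth* maps of $\mathcal G$ be generated by equivalences, opens and projections $Y\times\mathrm{Chart}\,V\to Y$, under composition, base change and open locality on source and target. Take $\mathcal D=\mathcal G$ inside hypersheaves. Let $\mathsf P$ consist of the smooth maps with homotopy sections over an open cover of the target. Then $\mathscr R,\mathscr R_n,\mathscr R_{\rm fin}$ are CFOs for hypercompleted realization.

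## 3. Foundations used

We use the following standard facts about an ∞-topos.

**(T1)** Colimits are universal. If $A\to B$ is a cartesian transformation of diagrams, then $A_i\simeq B_i\times_{\operatorname{colim}B}\operatorname{colim}A$ [HTT, 6.1.3.9]. Covers are stable under composition and base change, and pullback along a cover is conservative [HTT, §6.2.3]. Realization $|-|$ inverts simplicial homotopy equivalences.

**(T2)** Hypercompletion $L$ is left exact and inverts exactly the ∞-connective maps. These maps are covers. They are preserved by inverse image functors and by the forgetful functors of slices. Truncated objects and presheaf ∞-topoi are hypercomplete [HTT, §§6.5.1–6.5.2].

**(T3)** A *hypercover* of $B$ is a simplicial object $V$ of the slice over $B$ whose matching maps $V_n\to M_nV$ are covers. Then $|V|\to B$ is ∞-connective. It is an equivalence if the matching maps are equivalences in all large degrees [HTT, 6.5.3.11 and 6.5.3.9].

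For presheaves on a site, "hypercover" means that the matching maps are local surjections.

We also use Lurie's foundations for structured spaces, which Theorem B takes as input in [Z] as well.

**(S1)** The functor $e$ preserves finite products and pullbacks along open embeddings. Each structure extends uniquely to a left exact functor on $E$. The *admissible* maps of $E$ are generated by the equivalences and the images of open embeddings, under composition, base change, retracts and cancellation. Cancellation means that $f$ is admissible when $g$ and $gf$ are [DAG, 3.4.1–3.4.5].

**(S2)** Let $\mathrm{Str}_0$ consist of ∞-topoi with an arbitrary left exact functor from $E$, with arbitrary transformations allowed. The inclusion $\mathrm{Str}\to\mathrm{Str}_0$ has a right adjoint $\mathrm{Spec}$ [DAG, 2.1.1]. Its value on the point equipped with $\mathrm{Map}(u,-)$ is $\mathrm{Spec}\,u$, which therefore represents $Z\mapsto\Gamma\mathcal O_Z(u)$.

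The ∞-topos of $\mathrm{Spec}\,u$ is that of sheaves on the admissible maps $w\to u$. Its slice at $w$ is $\mathrm{Spec}\,w$, and $\mathcal O(v)$ is the sheafification of $w\mapsto\mathrm{Map}_E(w,v)$ [DAG, 2.2.12 and 2.3.8].

**(S3)** Opens are monomorphisms in $\mathrm{Str}$, and they pull back by inverse image. The presheaf $W\mapsto\mathrm{Map}(W,Y)$ on $\Omega(X)$ is a sheaf. Coherent open gluing data are effective [DAG, §2.3].

Finally, we use the basic properties of derived manifolds [N, §§5.1–5.2]. They have finite limits, obtained as for schemes by gluing spectra of pushouts. Their functor of points is fully faithful and left exact [N, 5.2.3]. Smooth surjections are stable under composition and base change and have local sections [N, 5.2.8 and 5.2.10].

## 4. Horn calculus

Pasting pullback squares gives three rules.

- **(R1)** If $j$ is a finite composite of pushouts of inclusions $j_s$, then $f\langle j\rangle$ is a composite of base changes of the $f\langle j_s\rangle$.
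- **(R2)** The map $(gf)\langle j\rangle$ is $f\langle j\rangle$ followed by a base change of $g\langle j\rangle$. If $f'$ is a base change of $f$, then $f'\langle j\rangle$ is a base change of $f\langle j\rangle$.
- **(R3)** The map $f^j:X^{K'}\to X^K\times_{Y^K}Y^{K'}$ satisfies $f^j\langle k\rangle=f\langle j\square k\rangle$, where $\square$ is the pushout product.

An *expansion* is a finite composite of pushouts of horn inclusions. A vertex inclusion $\{v\}\subset\Delta^n$ is an expansion: attach each face $\sigma\not\ni v$ together with $\sigma\cup\{v\}$, in order of dimension.

**Lemma 1.** The inclusion $\lambda^n_i\square\partial_m$ is an expansion by horns of dimension at least $\max(n,m+1)$.

*Proof.* Reversing both orders if necessary, assume $i<n$. The missing nondegenerate simplices are the chains in $[n]\times[m]$ that meet every row, and every column except possibly column $i$.

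Given such a chain, let $(i+1,b)$ be its least vertex in column $i+1$. Call $p=(i,b)$ its *pivot*. The pivot is comparable with every vertex of the chain, and adding or deleting it gives a missing chain with the same pivot. So the missing chains form pairs $(\tau\setminus p,\tau)$.

Attach the pairs by decreasing $b$, and then by increasing dimension. Consider a facet $\tau\setminus v$, with $v\ne p$, that was missing initially. If $v=(i+1,b)$, the facet has larger $b$. Otherwise it has pivot $p$ and is the upper member of a smaller pair. In both cases it is already attached, so $\tau$ is attached along a horn.

Finally, $\tau$ meets every column and $\tau\setminus p$ meets every row. This gives the dimension bound. ∎

## 5. Realization preserves pullbacks along Kan fibrations

A map of simplicial objects in an ∞-topos is a *Kan fibration* if its horn maps are covers. It is a *trivial fibration* if its boundary maps are covers. In either case it is *bounded* if those maps are equivalences in all large degrees.

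**Theorem 2.** Let $f:X\to Y$ be a Kan fibration in an ∞-topos. Suppose that the ∞-topos is hypercomplete or that $f$ is bounded. Then, for every $Z\to Y$, the canonical map
$$|X\times_YZ|\to|X|\times_{|Y|}|Z|$$
is an equivalence.

*Proof.* In the second case, read "trivial fibration" as "bounded trivial fibration" throughout. Write $c$ for a constant simplicial object.

For any map $f:X\to Y$, define
$$S_{n,m}=X(\Delta^n\times\Delta^m)\times_{Y(\Delta^n\times\Delta^m)}Y_n,\qquad \widetilde X_n=|S_{n,\bullet}|.$$
The row $S_{n,\bullet}=X^{\Delta^n}\times_{Y^{\Delta^n}}cY_n$ is the simplicial object of lifts of an $n$-simplex of $Y$. Since $S_{\bullet,0}=X$, the map $f$ factors as $X\to\widetilde X\to Y$. This factorization commutes with base change in $Y$, because colimits are universal.

*Step 1: for any $f$, the map $|X|\to|\widetilde X|$ is an equivalence.*

The column $S_{\bullet,m}$ is $X^{\Delta^m}\times_{Y^{\Delta^m}}Y$. The contraction $\Delta^m\times\Delta^1\to\Delta^m$, $(s,t)\mapsto st$, makes $X\to S_{\bullet,m}$ a simplicial homotopy equivalence. Hence $|\widetilde X|=\operatorname{colim}_m|S_{\bullet,m}|\simeq|X|$.

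*Step 2: realization inverts trivial fibrations.*

Suppose $f$ is a trivial fibration. The inclusion $\Delta^n\times\partial\Delta^m\subset\Delta^n\times\Delta^m$ is built from cells of dimension at least $m$. By (R1) and (R3), $X^{\Delta^n}\to Y^{\Delta^n}$ is a trivial fibration.

So is its base change $S_{n,\bullet}\to cY_n$, which is thus a hypercover of $Y_n$. By (T3), $\widetilde X\simeq Y$. Step 1 now gives $|X|\simeq|Y|$.

*Step 3: for $f$ as in the theorem, $\widetilde X\to Y$ is cartesian.*

Let $j:\{v\}\subset\Delta^n$ be a vertex. Since $j$ is an expansion, Lemma 1 shows that $j\square\partial_m$ is an expansion by horns of dimension greater than $m$. By (R1) and (R3), $f^j$ is a trivial fibration. Its base change along $cY_n\to Y^{\Delta^n}$ is
$$S_{n,\bullet}\to S_{0,\bullet}\times_{Y_0}Y_n.$$
Step 2 gives $\widetilde X_n\simeq\widetilde X_0\times_{Y_0}Y_n$, for every vertex $v$. Given any $[k]\to[n]$, apply this to a vertex of $[k]$ and to its image. Pullback cancellation shows that the corresponding naturality square is cartesian.

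*Conclusion.* Descent (T1) gives $\widetilde X\simeq|\widetilde X|\times_{|Y|}Y$. Apply Step 1 to $f$ and to its base change, and use universality of colimits:
$$|X\times_YZ|\simeq|\widetilde X\times_YZ|\simeq|\widetilde X|\times_{|Y|}|Z|\simeq|X|\times_{|Y|}|Z|.$$
These equivalences respect the projections, so their composite is the canonical map. ∎

## 6. Proof of Theorem A

**Part 1.** Apply the rules first to strict limits in $\mathcal M$. If $f$ is a Reedy fibration, (R1) makes every $f\langle j\rangle$ a fibration, and (R3) makes every $f^j$ a Reedy fibration. Thus the limits used below are iterated pullbacks of fibrant objects along fibrations. They are homotopy limits, so they stay in $\mathcal D$.

By (R2), Reedy fibrations with horn maps in $\mathsf P$ are stable under composition and base change. For a fibration $X\to Y$, the composite $X\times_YZ\to Z\to1$ therefore shows that $X\times_YZ\in\mathscr R$.

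By (R1), (R3) and Lemma 1, the map $X^{\Delta^1}\to X\times X$ is a Reedy fibration with horn maps in $\mathsf P$. Hence $X^{\Delta^1}\in\mathscr R$. The hypotheses on $\mathrm{Real}$ make this a path object, and make acyclic fibrations stable under pullback. The other axioms are immediate.

Now consider the maps whose horn maps are equivalences above degree $n$. By (R2), they are stable under composition and base change, and they include every map in $\mathscr R_n$. By Lemma 1, they include $X^{\Delta^1}\to X\times X$ for $X\in\mathscr R_n$. So all the constructions preserve $\mathscr R_n$, and hence $\mathscr R_{\rm fin}$.

**Corollary 3.** Let $\ell$ be a left exact functor from $\mathcal D$ to an ∞-topos, sending $\mathsf P$ to covers. Then $\mathscr R_n$ and $\mathscr R_{\rm fin}$ are CFOs for $\mathrm{Real}\,X=|\ell X|$. If the ∞-topos is hypercomplete, so is $\mathscr R$ a CFO.

*Proof.* The map $X\to X^{\Delta^1}$ is a simplicial homotopy equivalence, as in Step 1. The functor $\ell$ sends fibrations to Kan fibrations, and those of $\mathscr R_{\rm fin}$ to bounded ones. Apply Theorem 2 and Part 1. ∎

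**Part 2.** In each of the three models, fibrations are objectwise Kan fibrations. So the strict pullback and the horn objects are homotopy limits of presheaves. The diagonal computes realization in presheaves. The functor $a$ preserves finite limits and colimits, and sends local surjections to covers. Apply Theorem 2 to $aX\to aY$.

**Part 3.** Apply Corollary 3 to the functor of points and to its hypercompletion.

**Part 4.** Presheaf ∞-topoi are hypercomplete, and maps with a section are covers. By Corollary 3, it suffices to show that $\mathsf P$ is stable and that its maps have sections. The compact case is then immediate, since compact algebras are closed under finite colimits.

We recall Pridham's classes [P2]. A transformation $F\to F'$ of contravariant functors on algebras assigns to $A\to B$ the comparison map
$$F(B)\to F(A)\times_{F'(A)}F'(B).$$
The map $A\to B$ is in the Artin class if the following three conditions hold.

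1. The comparison is an equivalence for $\operatorname{colim}\mathrm{Map}(-,R_i)\to\mathrm{Map}(-,\operatorname{colim}R_i)$, for each filtered system of unbounded dg algebras.
2. It is surjective on $\pi_0$ for $\mathrm{Map}(-,R)\to\mathrm{Map}(-,R/I)$, for each connective $R$ and nilpotent dg ideal $I$.
3. The algebra map $H_0A\to H_0B$ has a retraction.

The Deligne–Mumford class requires an equivalence in condition 2.

All these functors send pushouts to pullbacks. So the comparison maps obey the analogue of (R2), and conditions 1 and 2 are stable under composition and pushout. Condition 3 is stable because $H_0$ preserves pushouts.

For the section, write $A=\lim A^{(n)}$, where $A^{(n)}=A/(A_{>n}+dA_{n+1})$ in homological grading. For $n\ge1$, the degree-$n$ cycles of $A^{(n)}$ form a square-zero dg ideal. The quotient by this ideal maps quasi-isomorphically to $A^{(n-1)}$.

By condition 2, the tower $\mathrm{Map}_A(B,A^{(n)})$ therefore has $\pi_0$-surjective transition maps. By condition 3, its bottom term is nonempty. Its limit $\mathrm{Map}_A(B,A)$ is thus nonempty, and a point of it is the required section. ∎

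## 7. Banach geometry: proof of B(1) and B(2)

**Lemma 4.** The ∞-category $\mathrm{Str}$ has finite limits.

*Proof.* Let $(X_i)$ be a finite diagram. We first construct its limit $P$ in $\mathrm{Str}_0$. Take the limit $\mathcal P$ of the underlying ∞-topoi [HTT, §6.3.4]. Pull the structures back to $\mathcal P$, and take their colimit in the presentable ∞-category $\mathrm{Fun}^{\rm lex}(E,\mathcal P)$. Every inverse image $g^*$ preserves this colimit, since it is left adjoint to $g_*$ on left exact functors. So the resulting object $P$ is the limit.

Put $Q=\mathrm{Spec}\,P$, with projections $q_i:Q\to X_i$ in $\mathrm{Str}_0$. Maps $g:Z\to Q$ in $\mathrm{Str}$ correspond to cones from $Z$ in $\mathrm{Str}_0$. Since $g$ is local, all the legs $q_ig$ are local exactly when $g^*$ inverts the maps
$$q_i^*\mathcal O_{X_i}(V)\to q_i^*\mathcal O_{X_i}(U)\times_{\mathcal O_Q(U)}\mathcal O_Q(V),\qquad V\subset U\text{ open in }T.$$
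Any small set of maps in an ∞-topos is inverted by a universal accessible left exact localization [HTT, 6.2.1.1–6.2.1.2]. The restriction of $Q$ to that subtopos is the limit in $\mathrm{Str}$. ∎

**Lemma 5.**

1. In an ∞-topos, $A'\simeq A\times_{LA}LA'$ for each subobject $A'\subset A$. An object covered by hypercomplete subobjects is hypercomplete.
2. The functor $H(\mathcal X,\mathcal O)=(\mathcal X,L\mathcal O)$ is right adjoint to $\mathrm{Str}^{\rm vh}\subset\mathrm{Str}$. It commutes with restriction to opens.

*Proof.* (1) The map $A'\to A\times_{LA}LA'$ is an inclusion of subobjects of $A$. It is inverted by $L$, so it is a cover, and hence an equivalence.

If hypercomplete subobjects $A_i$ cover $A$, then the $LA_i$ cover $LA$. Over each of them, $A\to LA$ pulls back to the equivalence $A_i\to LA_i$. So $A\simeq LA$.

(2) The functor $L\mathcal O$ is a structure because $L$ is left exact and its units are covers. The unit $\mathcal O\to L\mathcal O$ is local by (1).

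Let $Z\in\mathrm{Str}^{\rm vh}$, and let $g$ be a geometric morphism from its ∞-topos to $\mathcal X$. The components of $g^*\mathcal O\to g^*L\mathcal O$ are ∞-connective. So each transformation $g^*\mathcal O\to\mathcal O_Z$ extends uniquely to $g^*L\mathcal O$. The extension is local exactly when the original is, because $g^*\mathcal O\to g^*L\mathcal O$ is local and consists of covers. This proves the adjunction.

Restriction to an open preserves ∞-connective maps. It also preserves hypercomplete objects, because its left adjoint preserves ∞-connective maps. Hence it commutes with $L$. ∎

It follows that $\mathrm{Str}^{\rm vh}$ has finite limits, and that membership in it can be checked on an open cover. Also, $\mathrm{Aff}\,u=H\,\mathrm{Spec}\,u$ satisfies
$$\mathrm{Map}(Z,\mathrm{Aff}\,u)\simeq\Gamma\mathcal O_Z(u)\qquad(Z\in\mathrm{Str}^{\rm vh}).\tag{$*$}$$
In particular, $\mathrm{Aff}$ is left exact.

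**Lemma 6.** Evaluation at $\mathrm{id}_U$ gives $\mathrm{Map}(Z,\mathrm{Chart}\,U)\simeq\Gamma\mathcal O_Z(U)$. Hence $\mathrm{Chart}$ is fully faithful and $\mathrm{Chart}\,U\simeq\mathrm{Aff}(eU)$.

*Proof.* A geometric morphism $g$ to $\mathrm{Sh}(U)$ is the same as a frame map $\varphi:\mathrm{Open}(U)\to\Omega(Z)$ [HTT, §6.4.5]. The sheaf $\mathcal O_U(V)$ is the colimit of the opens $W$ over all pairs $(W,\,t:W\to V)$. So $g^*\mathcal O_U$ is the left Kan extension of $\varphi$ along $\mathrm{Open}(U)\to T$.

A transformation $g^*\mathcal O_U\to\mathcal O_Z$ is therefore a natural family $\varphi(W)\to\mathcal O_Z(W)$. Each $\mathcal O_Z(W)\to\mathcal O_Z(U)$ is monic. So such a family is just a section $s$ of $\mathcal O_Z(U)$ with $\varphi(W)\le s^{-1}\mathcal O_Z(W)$ for all $W$.

Locality at $V'\subset V$ can be tested on the covering family $\varphi(W)\to g^*\mathcal O_U(V)$ indexed by the maps $t$. There it reads
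$$\varphi(t^{-1}V')=\varphi(W)\cap s^{-1}\mathcal O_Z(t^{-1}V').$$
The case $t=\mathrm{id}_U$ says that $\varphi=s^{-1}\mathcal O_Z(-)$, and it implies all the other cases. By the axioms of a structure, this formula defines a frame map for every $s$. So the space of maps is the space of sections $s$.

Charts have discrete structure values, so $(*)$ gives the last assertion. ∎

**Lemma 7.** Let $u,v\in E_{\rm cell}$. Every admissible $w\to u$ is monic and has $w\in E_{\rm cell}$. The corresponding $\mathrm{Aff}\,w$ form a basis of opens of $\mathrm{Aff}\,u$. Every map $\mathrm{Aff}\,u\to\mathrm{Aff}\,v$ is induced by maps $w\to v$ on a cover by such opens.

*Proof.* Consider the monomorphisms of $E$ whose base change to any object of $E_{\rm cell}$ has its source in $E_{\rm cell}$. This class contains the images of open embeddings and is stable under composition and base change.

It has cancellation, because $f$ is a base change of $gf$ when $g$ is monic. It is also stable under retracts. Indeed, a retract $x\to y$ of a monomorphism $x'\to y'$ is monic, and the retraction data give maps both ways between the subobjects $x$ and $y\times_{y'}x'$ of $y$. So the retract is a base change.

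By (S1), the class contains all admissible maps. The basis statement now follows from (S2) and Lemma 5.

By $(*)$, a map $\mathrm{Aff}\,u\to\mathrm{Aff}\,v$ is a global section of $L\mathcal O(v)$. This object is covered by the sheafification of $\mathrm{Map}_E(-,v)$. So the section comes locally from that presheaf. ∎

**Proof of B(1).** Lemma 7 shows that $\mathcal G$ is closed under opens. It is closed under open gluing because its definition is local. By Lemma 6 it contains the charts, including the terminal object.

Given $X\to Z\leftarrow Y$ in $\mathcal G$, form the pullback in $\mathrm{Str}^{\rm vh}$. Cover $Z$ by opens $\mathrm{Aff}\,u$. By Lemma 7, their preimages in $X$ and $Y$ are covered by opens $\mathrm{Aff}\,v$ and $\mathrm{Aff}\,w$ on which the maps come from $v\to u\leftarrow w$. The pullback is then covered by the opens
$$\mathrm{Aff}\,v\times_{\mathrm{Aff}\,u}\mathrm{Aff}\,w\simeq\mathrm{Aff}(v\times_uw),$$
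so it lies in $\mathcal G$.

Thus $\mathcal C\subset\mathcal G$. Every $\mathrm{Aff}\,u$ lies in $\mathcal C$, by Lemma 6 and left exactness. This gives the stated description of $\mathcal G$. Finally, $\mathcal C$ is essentially small: its mapping spaces are small, and it is built in countably many steps that each add a small set of objects. ∎

**Proof of B(2).** Each $h_Y$ is a sheaf by (S3). The functor $h$ preserves finite limits. It sends open covers to covers, because open covers pull back. Hence, for $X,Y\in\mathcal G$, both sides of
$$\mathrm{Map}(W,Y)\to\mathrm{Map}(h_W,h_Y)$$
are sheaves in $W\in\Omega(X)$. By Yoneda's lemma, the map is an equivalence when $W\in\mathcal C$. Such $W$ form a covering sieve, so it is an equivalence for $W=X$. ∎

## 8. Hyperdescent: proof of B(3)–B(5)

Fix $X\in\mathcal C$. A *labelled simplicial set* is a simplicial set $K$ with an open $W_\sigma\in\Omega(X)$ for each simplex, such that $W_\sigma\le W_{\theta^*\sigma}$ for every simplicial operator $\theta$. In particular, degeneracies preserve labels. Put
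$$V(K)_n=\coprod_{\sigma\in K_n}h_{W_\sigma}\ \subset\ K_n\times h_X.$$

This is a simplicial subobject of $K\times h_X$. In the enriched model, represent $h_W\subset h_X$ by the union of the components consisting of maps that factor through $W$ up to homotopy. Then $V(K)$ is a strict simplicial subpresheaf. It is split, because each simplex of $K$ is uniquely a degeneracy of a nondegenerate simplex.

For $\beta:\partial\Delta^n\to K$, let $W_\beta$ be the intersection of the labels of its faces, with $W_\beta=X$ when $n=0$. In the slice over $h_X$, the $n$th matching object of $K\times h_X$ is $\coprod_\beta h_X$. That of $V(K)$ is the subobject on which all faces lie in $V(K)$:
$$M_nV(K)=\coprod_\beta h_{W_\beta}.\tag{$**$}$$

Call $K$ an *open hypercover* if each $W_\beta$ is covered by the labels of the simplices with boundary $\beta$. In that case $V(K)$ is a hypercover of $h_X$.

**Proof of B(3a).** Let $U$ be any hypercover of $h_X$. We build $K$ and a map $V(K)\to U$ by induction on skeleta, starting from the empty simplicial set. We work in the ∞-category of simplicial objects over $h_X$.

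Suppose the $(n-1)$-skeleton $K'$ has been built. A pair consisting of $\beta:\partial\Delta^n\to K'$ and an open $W\le W_\beta$ gives a map
$$\partial\Delta^n\times h_W\to V(K')\to U,$$
that is, a map $h_W\to M_nU$. Whenever this lifts to $U_n$, choose one lift, and attach one $n$-simplex along $\beta$ with label $W$.

The effect on $V(K')$ is a pushout along the maps $\partial\Delta^n\times h_W\to\Delta^n\times h_W$. This is a pushout in the ∞-category, because these maps are levelwise summand inclusions. So the chosen lifts extend the map to $U$.

Since $U_n\to M_nU$ is a local surjection, the opens $W$ used for $\beta$ cover $W_\beta$. The union $K$ of the skeleta is therefore an open hypercover, and it comes with a map $V(K)\to U$.

There are at most $\alpha$ opens of $X$, since each is represented by an arrow of the site. By induction there are at most $\alpha$ pairs $(\beta,W)$ at each stage. So $K$ and $V(K)$ have size at most $\alpha$. ∎

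**Proof of B(3b).** Let $\mathscr S$ consist of the maps $|V(K)|\to h_X$, where $X\in\mathcal C$ and $K$ is an open hypercover with each $K_n\subset\alpha$. There are at most $\alpha^\alpha=2^\alpha$ of them. The empty $K$ over $X=\varnothing$ gives $0\to h_\varnothing$.

By (T3), hypersheaves are local for all hypercovers. For the converse, we prove the following.

*Claim. Let $p:A\to B$ be a map of $\mathscr S$-local presheaves that is inverted by $a$. Then each $A(X)\to B(X)$ is surjective on $\pi_0$.*

Given $b:h_X\to B$, put $P=A\times_Bh_X$. The left exact functor $a$ inverts $P\to h_X$. It therefore inverts every matching map of the constant simplicial object $cP$ over $h_X$. So $cP$ is a hypercover.

By (3a), there is a map $|V(K)|\to P$ over $h_X$, with $|V(K)|\to h_X$ in $\mathscr S$. Since $A$ is $\mathscr S$-local, the composite $|V(K)|\to A$ extends to $h_X$. Since $B$ is $\mathscr S$-local, the extension lifts $b$. This proves the claim.

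The iterated diagonals of $p$ satisfy the same hypotheses. A map of spaces is an equivalence if it and all its iterated diagonals are surjective on $\pi_0$. So $p$ is an equivalence.

Applying this to $F\to aF$ shows that every $\mathscr S$-local presheaf $F$ is a hypersheaf. The three Bousfield localizations in (3b) thus have the same local objects, so they coincide. ∎

**Proof of B(4).** First let $Y=\mathrm{Aff}\,u$. Let $K$ be an open hypercover of $X=(\mathcal X,\mathcal O_X)\in\mathcal C$. Regard its labels as subterminal objects of $\mathcal X$, and put $V'_n=\coprod_{\sigma\in K_n}W_\sigma$. The computation $(**)$, made in $\mathcal X$, shows that $V'$ is a hypercover of $1$.

The object $\mathcal O_X(u)$ is hypercomplete, since it is built from hypercomplete objects by finite limits. By $(*)$ and (T3),
$$\mathrm{Map}(|V(K)|,h_Y)\simeq\mathrm{Map}_{\mathcal X}(|V'|,\mathcal O_X(u))\simeq\Gamma\mathcal O_X(u)\simeq h_Y(X).$$
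So $h_Y$ is a hypersheaf by (3b).

For general $Y\in\mathcal G$, the sheaf $h_Y$ is covered by subobjects $h_{\mathrm{Aff}\,u}$. Apply Lemma 5(1). ∎

**Proof of B(5).** A map of $\mathcal G$ has homotopy sections over an open cover of its target exactly when $h$ sends it to a cover. Indeed, such sections factor an open cover through the map. Conversely, if the map is a cover, then the opens of the target that lie in $\mathcal C$ lift locally.

So $\mathsf P$ is the intersection of two classes that are stable under composition and base change, and $h$ sends it to covers. By B(1), B(2) and B(4), the functor $h$ embeds $\mathcal G$ in hypersheaves and preserves finite limits. Apply Corollary 3. ∎
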